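\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\expdim}{expdim}

\title{A short proof of the higher rank Brill-Noether theorem on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Brill-Noether loci $B^k(\vv)$ in a moduli space of semistable sheaves on $\PP^2$ of rank $r$ and slope $\mu>0$. Gould, Liu and Lee bounded the $k$ for which $B^k(\vv)$ is nonempty. They also showed that $B^r(\vv)$ is nonempty, that the loci are irreducible of the expected dimension when $c_1=1$, and that $B^r(\vv)$ is reducible when $\mu>1/2$ is not an integer and $c_2\gg0$. We give a short proof of their theorem. It uses neither the Dr\'ezet-Le Potier classification nor the G\"ottsche-Hirschowitz theorem. It also shows that $B^r(\vv)$ has a component of the expected dimension for every positive slope.
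\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Inside a moduli space $M(\vv)$ of semistable sheaves on $\PP^2$, the \textit{Brill-Noether locus} $B^k(\vv)$ is the closure of the set of stable sheaves with at least $k$ independent sections. Write $r$, $d$, $\mu=d/r$, $\Delta$ and $\chi$ for the rank, first Chern class, slope, discriminant and Euler characteristic of $\vv$, and assume $\mu>0$. For $k\leq\chi$ the locus is all of $M(\vv)$, and for $k\geq\chi$ its expected codimension is $k(k-\chi)$. The basic theorem on these loci is due to Gould, Liu and Lee \cite{GLL}. The purpose of this paper is to prove it by short and direct arguments.

The model for such a theorem is the case of line bundles on a general curve. There the nonempty loci have the expected dimension, and they are irreducible when it is positive \cite{ACGH}. For bundles of higher rank on a curve, Paranjape and Ramanan \cite[Lemma 3.9]{PR} related the sections of a bundle to those of its determinant, and their idea will be useful to us on the plane.

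On surfaces the loci were constructed by Costa and Mir\'o-Roig \cite{CMR}, and several papers have followed \cite{GLL}. Coskun, Huizenga and Raha \cite{CHR} prove a different bound on $h^0$, which is better for large slope and equals $r+d$ for $0<\mu<1$. Wang \cite{Wang} finds reducible loci close to their bound. Goller and Lin \cite{GL} obtain components of excess dimension by Bridgeland wall-crossing. Geiger and Kretschmer \cite{GK} give conditions under which certain open subsets of the loci on a regular surface are either empty or smooth of the expected dimension. We know of no proof of the whole of the following theorem other than the original one.

\subsection{The theorem of Gould, Liu \& Lee}
Set $p(x)=\frac12(x+1)(x+2)$ and
\[\expdim B^k(\vv)=\dim M(\vv)-k\max\{k-\chi,0\}.\]

\begin{theorem}[{\cite[Theorem 1.1]{GLL}}]\label{main}
Let $\vv$ be the Chern character of a stable sheaf on $\PP^2$ of rank $r>0$ and first Chern class $d>0$.
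\begin{enumerate}
\item (Emptiness) Every semistable sheaf $E$ of character $\vv$ satisfies
\[h^0(E)\leq\max\{p(d),r\},\]
so $B^k(\vv)$ is empty for $k>\max\{p(d),r\}$. If $r\geq p(d)$, the bound is attained and $B^r(\vv)$ has a component of the expected dimension. See Theorems \ref{bound} and \ref{nonempty}.
\item (Nonemptiness) $B^r(\vv)\neq\emptyset$. See Theorem \ref{nonempty}.
\item (Irreducibility) For $d=1$, each nonempty $B^k(\vv)$ is irreducible of the expected dimension. See Theorem \ref{irred}.
\item (Reducibility) Let $d>1$, $\mu>1/2$ and $\mu\notin\Z$. For $\Delta\gg0$, the locus $B^r(\vv)$ has a component of the expected dimension and a component of larger dimension. In particular it is reducible. See Theorem \ref{red}.
\end{enumerate}
\end{theorem}

We have made two evident adjustments to the wording of \cite{GLL}. The inequality on $k$ in (1) is strict, as (2) requires. For $k<\chi$ the expected dimension is read as $\dim M(\vv)$, since the determinantal formula would exceed it.

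The main step is Theorem \ref{exist}. It says that whenever $\chi\leq\min\{r,3d\}$, there is a slope-stable extension
\[0\to\OO^r\to E\to L\to0\]
of character $\vv$, in which $L$ is a line bundle without sections on a smooth curve. For $\mu>1/3$ we prescribe the restriction of $E$ to a cubic. For $\mu\leq1/3$ we note that a destabilizing quotient of $E$ must have more sections than its rank, and we exclude this by specializing $E$ to a direct sum. Every stable character with $\chi\leq r$ lies in this range. One construction therefore gives (2), the sharpness in (1), and the components of expected dimension in (1) and (4). The bound in (1) takes a single induction on the rank. The large component in (4) comes from the sheaves containing one fixed bundle, namely $T_{\PP^2}(-1)\oplus\OO^{r-3}$, or $\OO(1)$ if $r=2$.

The proof in \cite{GLL} rests on the Dr\'ezet-Le Potier classification with estimates on its boundary curve, the G\"ottsche-Hirschowitz theorem, generic slope-stability, the irreducibility of the stack of prioritary sheaves, two kinds of extremal extensions, and the Grauert-M\"ulich theorem. None of these is invoked here. We use Atiyah's bundles on an elliptic curve and the textbook facts recalled in Section \ref{prelim}. Among those, the irreducibility of $M(\vv)$ is essential only for (3), as it also is in \cite{GLL}. The proof gives a little more than Theorem \ref{main}: the component of expected dimension exists for every $\mu>0$, and integer slopes are allowed in (4) when $r\geq3$.

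Several ingredients are borrowed. From \cite{GLL} we keep the extensions displayed above and their parameter count, induction through Farey neighbors, the use of a Grassmannian and of the function $p(x)/x$ in (1), and the comparison of growth rates in (4). Our proof of (3) condenses theirs, and its Grassmann bundles go back to Yoshioka \cite{Y2}. The duals of our extensions are Lazarsfeld-Mukai bundles \cite{Laz}. Restriction to an elliptic curve has been used to study stability by Yoshioka \cite{Y1}, and by Raha and Wang (see \cite[\S3]{Wang}). Proposition \ref{contain} adapts the classical construction of stable bundles by elementary transformations \cite[\S5.2]{HL}; a related semistability statement is \cite[Theorem 3.1]{Wang}.

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and states the standard results we need. Section \ref{extsection} counts extensions and constructs stable ones. Parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{emptysection}, and parts (3) and (4) in Section \ref{redsection}.

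\section{Preliminaries}\label{prelim}
\subsection{Sheaves \& stability on $\PP^2$}
We work over $\mathbb{C}$, write $\OO=\OO_{\PP^2}$, and denote the rank of a sheaf $F$ by $r(F)$. A character $\vv$ is determined by the integers $(r,d,\chi)$, and throughout $r,d>0$. By Riemann-Roch $\chi=r(p(\mu)-\Delta)$, so for fixed $r$ and $d$ the condition $\Delta\gg0$ means $\chi\ll0$. By Serre duality, any sheaf $F$ satisfies
\begin{equation}\label{euler}
\chi(F,\OO)=\chi(F(-3))=\chi(F)-3c_1(F).
\end{equation}

Stability means Gieseker stability. A subsheaf $N$ of a torsion-free sheaf $F$ is called \textit{destabilizing} if $0<r(N)<r(F)$ and $\mu(N)\geq\mu(F)$, and $F$ is \textit{slope-stable} if it has no such subsheaf. Slope-stability implies stability. It is unaffected by dualizing or by passing to a subsheaf of finite colength. A stable sheaf $F$ of positive slope has $\Hom(F,\OO)=H^2(F)=0$. If also $\mu(F)<3$, then $\Ext^2(F,\OO)=H^0(F(-3))^*=0$.

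The stable locus $M^s(\vv)$, when nonempty, is smooth of dimension $1-\chi(\vv,\vv)$ and carries a universal family \'etale-locally. If $d=1$, all semistable sheaves are slope-stable and the universal family exists globally \cite[\S\S4.5--4.6]{HL}. The space $M(\vv)$ is irreducible \cite[Theorem 17.0.1]{LP}. We also recall Grothendieck's lemma \cite[Lemma 1.7.9]{HL}: the torsion-free quotients of a fixed sheaf whose slope is at most a fixed number form a bounded family. Finally, a saturated subsheaf of a vector bundle on $\PP^2$ is locally free, and is a subbundle outside a finite set.

\begin{lemma}\label{basic}
Let $F$ be a torsion-free sheaf.
\begin{enumerate}
\item The cokernel of an injection $\OO^k\to F$ has no nonzero subsheaf of finite length.
\item If $F$ is generically generated by global sections and $c_1(F)\leq0$, then $F$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
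A finite length subsheaf $S$ of the cokernel lifts to $F$, because $\Ext^1(S,\OO)=0$. This proves (1). In (2) there is an injection $\OO^{r(F)}\to F$. Its cokernel is torsion with $c_1\leq0$, so it has finite length and vanishes by (1).
\end{proof}

\subsection{Brill-Noether loci}\label{det}
Let $G$ be a vector bundle with $\Ext^2(G,E)=0$ for all $E\in M^s(\vv)$. By cohomology and base change, \'etale-locally on $M^s(\vv)$ there is a map of vector bundles
\begin{equation}\label{complex}
\phi\colon \mathcal{F}^0\to\mathcal{F}^1,\qquad r(\mathcal{F}^0)-r(\mathcal{F}^1)=\chi(G,\vv),
\end{equation}
whose kernel at $E$ is $\Hom(G,E)$, compatibly with base change. For $G=\OO$ this presents $B^k(\vv)\cap M^s(\vv)$ as a degeneracy locus. Hence \textit{every component of $B^k(\vv)$ has dimension at least $\expdim B^k(\vv)$}, and $B^k(\vv)=M(\vv)$ for $k\leq\max\{\chi,0\}$.

\section{Extensions \& their stability}\label{extsection}
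\subsection{Counting extensions}
All of our upper bounds on dimension come from the following count.

\begin{lemma}\label{count}
Let $k\geq\max\{\chi,1\}$ and $\ww=\vv-k\ch(\OO)$. Let $\{Q_t\}_{t\in T}$ be a flat family of sheaves of character $\ww$, with $T$ of finite type and of dimension $1-\chi(\ww,\ww)$. Assume $\Hom(Q_t,\OO)=\Ext^2(Q_t,\OO)=0$ for all $t$. Let $Y\subseteq M^s(\vv)$ be the set of stable sheaves that fit in a sequence
\[0\to\OO^k\to E\to Q_t\to0.\]
If $Y$ is nonempty, then $\dim Y\leq\expdim B^k(\vv)$, and $Y$ is irreducible when $T$ is.
\end{lemma}

\begin{proof}
The extension is given by $k$ elements of $\Ext^1(Q_t,\OO)$. They are independent, since $E$ has no summand $\OO$, and $E$ depends only on their span. The spaces $\Ext^1(Q_t,\OO)$ form a vector bundle of rank $-\chi(\ww,\OO)$ on $T$. Its Grassmann bundle of $k$-planes carries a tautological family of extensions, and $Y$ is the image of the open subset where they are stable. The Grassmann bundle has dimension
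\[1-\chi(\ww,\ww)-k\chi(\ww,\OO)-k^2=1-\chi(\vv,\vv)-k(k-\chi).\qedhere\]
\end{proof}

\subsection{Extensions of line bundles on curves}\label{curves}
Let $P$ be a vector bundle of rank $r$, and let $A$ be a line bundle on a smooth curve $C\subseteq\PP^2$ of degree $c$. Put $L=A^{-1}(c)$. Then $\sExt^1(L,\OO)=A$, so $\Ext^1(L,P)=\Hom(P^\vee,A)$. A nonzero map $\sigma\colon P^\vee\to A$ thus gives an extension and its dual,
\[0\to P\to E_\sigma\to L\to0,\qquad
0\to K_\sigma\to P^\vee\stackrel{\sigma}{\to}A\to\sExt^1(E_\sigma,\OO)\to0,\]
where $K_\sigma=E_\sigma^\vee$ is a vector bundle. The sheaf $E_\sigma$ is locally free wherever $\sigma$ is surjective, hence outside a finite set. Like $P$ and $L$, it has no nonzero subsheaf of finite length. So $E_\sigma$ is torsion-free, and it is slope-stable exactly when $K_\sigma$ is. Serre duality on $C$ gives
\begin{equation}\label{dual}
H^0(L)^*=H^1(A(-3)),\qquad \chi(L)=3c-\chi(A).
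\end{equation}
For $x\in C$ we may replace $L$ by $L(-x)$ and $E_\sigma$ by the preimage of $L(-x)$. This \textit{elementary modification} lowers the Euler characteristic by one. It preserves slope-stability and the condition $H^0(L)=0$.

\begin{lemma}\label{saturated}
Assume that every nonzero subsheaf of $P$ has slope less than $\mu(E_\sigma)$. If $K_\sigma$ is not slope-stable, it has a destabilizing subsheaf that is saturated in $P^\vee$.
\end{lemma}

\begin{proof}
Take a destabilizing subsheaf $N$ that is saturated in $K_\sigma$, and let $\widetilde N$ be its saturation in $P^\vee$. Then $\widetilde N/N$ embeds in $A$. If it is nonzero, its first Chern class is $c$, because $C$ is irreducible. In that case
\[\mu(P^\vee/\widetilde N)=\mu(K_\sigma/N)\leq\mu(K_\sigma)=-\mu(E_\sigma),\]
and the subsheaf $(P^\vee/\widetilde N)^\vee\subseteq P$ contradicts the assumption. So $N=\widetilde N$.
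\end{proof}

\begin{proposition}\label{contain}
Let $P$ be a vector bundle of rank $r$ whose nonzero subsheaves all have slope less than $d/r$. For every $\chi\ll0$, some slope-stable sheaf with invariants $(r,d,\chi)$ contains $P$.
\end{proposition}

\begin{proof}
Fix a smooth curve $C$ of degree $d-c_1(P)>0$. By Grothendieck's lemma, the saturated subsheaves $0\neq N\subsetneq P^\vee$ with $\mu(N)\geq-d/r$ are parametrized by a scheme of finite type, say of dimension at most $b$. Choose $A$ of degree so large that sections of $P\otimes A$ take arbitrary values at any $b+1$ distinct points of $C$. Given $N$, choose such points where $N$ is a subbundle. The equation $\sigma|_N=0$ imposes a nontrivial condition at each of them, so it defines a subspace of codimension at least $b+1$ in $\Hom(P^\vee,A)$. A general $\sigma$ therefore vanishes on no $N$, and $E_\sigma$ is slope-stable by Lemma \ref{saturated}. Elementary modifications give all smaller values of $\chi$.
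\end{proof}

For $P=\OO^r$ we need the exact range of $\chi$.

\begin{theorem}\label{exist}
Let $r,d>0$ and $\chi\leq\min\{r,3d\}$. There is a slope-stable sheaf $E$ with invariants $(r,d,\chi)$ and an exact sequence
\begin{equation}\label{ext}
0\to\OO^r\to E\to L\to0,
\end{equation}
where $L$ is a line bundle on a smooth curve of degree $d$ and $H^0(L)=0$.
\end{theorem}

The proof uses the following standard smoothing.

\begin{lemma}\label{smooth}
Let $A'$ and $A''$ be line bundles on smooth plane curves $C'$ and $C''$ meeting transversely. There is a flat family of sheaves $A_t$ on $\PP^2$ over a smooth connected curve $T\ni0$ such that $A_0=A'\oplus A''$, and $A_t$ is a line bundle on a smooth curve for $t\neq0$.
\end{lemma}

\begin{proof}
For $m\gg0$, choose reduced divisors $Z'\in|A'^{-1}(m)|$ and $Z''\in|A''^{-1}(m)|$, both containing $C'\cap C''$. Put $C_0=C'\cup C''$ and $Z_0=Z'\cup Z''$, a reduced set of points. As $Z_0$ contains the nodes,
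\[I_{Z_0/C_0}(m)=\OO_{C'}(-Z')(m)\oplus\OO_{C''}(-Z'')(m)=A'\oplus A''.\]
The fiber powers of the universal plane curve are flat over the linear system. So $(C_0,Z_0)$ deforms to pairs $(C_t,Z_t)$ consisting of a smooth curve and distinct points on it. Take $A_t=I_{Z_t/C_t}(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Using elementary modifications, we may assume $\chi=\min\{r,3d\}$. By (\ref{dual}), we must then find a line bundle $A$ on a smooth curve $C$ of degree $d$ with
\begin{equation}\label{goal}
\chi(A)=\max\{r,3d\},\qquad H^1(A(-3))=0,
\end{equation}
and a nonzero map $\sigma\colon\OO^r\to A$ with slope-stable kernel.

\smallskip
\textit{Case I: $r<3d$.} Fix a smooth cubic $X$. Call a bundle $W$ on $X$ \textit{good} if it is semistable and no subsheaf $0\neq N\subsetneq W$ of the same slope has determinant a power of $\OO_X(1)$. This is an open condition in families, since relative Quot schemes are proper. If $K$ is a bundle on $\PP^2$ and $K|_X$ is good, then $K$ is slope-stable. Indeed, a saturated destabilizing subsheaf $N\subseteq K$ would restrict to a destabilizing subsheaf of $K|_X$ with determinant $\OO_X(c_1(N))$.

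Let $n=\gcd(r,3d)$. By \cite{At}, every line bundle of degree $-3d/n$ on $X$ is the determinant of a stable bundle of rank $r/n$. Let $W=W_1\oplus\dots\oplus W_n$ be a sum of such bundles, whose determinants are general subject to $\det W=\OO_X(-d)$. The Jordan-H\"older factors of a subsheaf $0\neq N\subsetneq W$ of the same slope are some, but not all, of the $W_i$. So there are finitely many possibilities for $\det N$, each a general line bundle, and $W$ is good.

The dual $W^\vee$ is semistable of slope $3d/r>1$. Thus $H^1(W^\vee(-x))=0$ for all $x\in X$, and $W^\vee$ is globally generated. By Kleiman transversality, $r$ general sections of $W^\vee$ become dependent along a reduced divisor $D\in|\OO_X(d)|$. Dually, $W$ is the kernel of a surjection $\tau\colon\OO_X^r\to\OO_D$. Write $D=C\cap X$ for a plane curve $C$ of degree $d$. The pairs consisting of a curve $C$ of degree $d$ transverse to $X$ and a surjection $\tau\colon\OO_X^r\to\OO_{C\cap X}$ form an irreducible variety. So a general pair has $\ker\tau$ good and $C$ smooth. Fix such a pair.

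Choose $A$ so that $A(-3)$ is a general line bundle of degree $g(C)-1$ on $C$. Then $A(-3)$ has no cohomology, so (\ref{goal}) holds and $H^0(A)\to H^0(A|_{C\cap X})$ is bijective. After trivializing $A|_{C\cap X}$, we can therefore lift $\tau$ to $\sigma\colon\OO^r\to A$. Since $\sigma$ is surjective near $X$ and $C$ is transverse to $X$, we have $K_\sigma|_X=\ker\tau$. Hence $K_\sigma$ is slope-stable.

\smallskip
\textit{Case II: $r\geq3d$.} Here (\ref{goal}) implies $H^1(A)=0$ and $h^0(A)=r$. We show by induction on $d$ that there is a globally generated $A$ satisfying (\ref{goal}) for which
\[K=\ker\big(H^0(A)\otimes\OO\to A\big)\]
is slope-stable. Any globally generated $A$ satisfying (\ref{goal}) has two properties.
\begin{enumerate}
\item[(a)] $\hom(K,\OO)=r(K)$.
\item[(b)] If $K$ is not slope-stable, it has a destabilizing subsheaf $N$ with $c_1(N)<0$ and $\hom(N,\OO)>r(N)$.
\end{enumerate}
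Property (a) holds because $K^\vee$ is the extension (\ref{ext}) and $H^0(L)=0$. For (b), take $N$ saturated in $\OO^r$ by Lemma \ref{saturated}. The bundle $N^\vee$ is generated by sections outside a finite set, and it is nontrivial because $H^0(N)\subseteq H^0(K)=0$. So $c_1(N^\vee)>0$ by Lemma \ref{basic}. If $N^\vee$ had only $r(N)$ sections, its evaluation map would be an isomorphism outside a finite set, hence everywhere. This proves (b).

For $d=1$, take $A=\OO_\ell(r-1)$ on a line $\ell$. A subsheaf with $c_1(N)<0$ and $r(N)<r$ has slope less than $-1/r$, so $K$ is slope-stable by (b).

For $d\geq2$, set $\epsilon=1$ if $r$ and $d$ are coprime and $\epsilon=0$ otherwise. We can write
\[(r,d)=(r',d')+(r'',d''),\qquad r'\geq3d'>0,\quad r''\geq3d''>0,\quad dr'-rd'=\epsilon.\]
If $\epsilon=0$, take $(r',d')=(r,d)/\gcd(r,d)$. If $\epsilon=1$, solve $dr'-rd'=1$ with $0<d'<d$; then $r'>3d'$, and the integer $r''$ is at least $3d''-1/d$.

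Induction provides $A'$ and $A''$ with slope-stable kernels $K'$ and $K''$. Move one of them by an automorphism of $\PP^2$ so that their supports are transverse, and apply Lemma \ref{smooth}. After shrinking $T$, every $A_t$ satisfies (\ref{goal}) and is globally generated. The kernels $K_t$ form a flat family with $K_0=K'\oplus K''$.

Suppose that no $K_t$ with $t\neq0$ is slope-stable, and choose $N_t\subseteq K_t$ as in (b). Since $T$ is uncountable, infinitely many $N_t$ have the same Chern character. The corresponding relative Quot scheme is proper over $T$, and on it the condition $\hom(N,\OO)=h^2(N(-3))>r(N)$ is closed. The image of this closed set is infinite, so it is all of $T$. We obtain a destabilizing subsheaf
\[N\subseteq K'\oplus K''\quad\text{with}\quad\hom(N,\OO)>r(N).\]

Consider the additive function $\theta(F)=d\cdot r(F)+r\cdot c_1(F)$, for which $\theta(K')=\epsilon$ and $\theta(K'')=-\epsilon$. As $N$ is destabilizing, $\theta(N)\geq0$, and equality is impossible when $r$ and $d$ are coprime. Let $N'=N\cap K'$, and let $N''$ be the image of $N$ in $K''$. The slope-stability of $K'$ and $K''$ gives
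\[\epsilon\leq\theta(N)=\theta(N')+\theta(N'')\leq\epsilon\,\frac{r(N')}{r'}-\epsilon\,\frac{r(N'')}{r''}\leq\epsilon.\]
Equality holds throughout, so each of $N'\subseteq K'$ and $N''\subseteq K''$ is either zero or of finite colength. Since $0<r(N)<r$, exactly one of them is nonzero. Thus $N^\vee$ is $K'^\vee$ or $K''^\vee$, and $\hom(N,\OO)=r(N)$ by (a). This contradiction completes the induction.
\end{proof}

\section{Emptiness \& non-emptiness}\label{emptysection}
We begin with the bound on the number of sections.

\begin{theorem}\label{bound}
A slope-semistable sheaf $E$ of rank $r$ with $c_1(E)=d>0$ satisfies $h^0(E)\leq\max\{p(d),r\}$.
\end{theorem}

The induction is easier for a statement that does not mention stability. Its first step is the argument of \cite[Lemma 3.9]{PR}.

\begin{lemma}\label{gg}
Let $F\neq0$ be a globally generated torsion-free sheaf with $\Hom(F,\OO)=0$. Then $c_1(F)\geq1$ and $h^0(F)\leq p(c_1(F))$.
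\end{lemma}

\begin{proof}
Since $F$ is not trivial, $h^0(F)>r(F)$. Among the saturated subsheaves $S\subseteq F$ with $h^0(S)>r(S)$, choose one of least rank. Put $s=r(S)$, $h=h^0(S)$ and $e=c_1(S)$. Any $s$ independent sections of $S$ generate a subsheaf of rank $s$, since otherwise its saturation would contradict minimality. So the kernel of the linear map
\[\textstyle\bigwedge^sH^0(S)\to H^0(\det S)=H^0(\OO(e))\]
meets the cone of decomposable vectors only at $0$. That cone has dimension $s(h-s)+1$, whence
\[h^0(\OO(e))\geq s(h-s)+1\geq h\geq2.\]
Thus $e\geq1$ and $h\leq p(e)$. If $S=F$ we are done. Otherwise $F/S$ satisfies the hypotheses of the lemma. By induction on the rank, $e'=c_1(F/S)\geq1$ and
\[h^0(F)\leq p(e)+p(e')=p(e+e')+1-ee'\leq p(e+e').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
A nonzero map from a globally generated sheaf to $\OO$ is a split surjection. So the subsheaf of $E$ generated by $H^0(E)$ has the form $F\oplus\OO^a$ with $\Hom(F,\OO)=0$. If $F=0$, then $h^0(E)=a\leq r$. Otherwise put $s=r(F)$ and $e=c_1(F)$. By Lemma \ref{gg} and semistability, $1\leq e\leq sd/r\leq d$. As $p(x)/x$ is nondecreasing on the positive integers, $p(e)\leq\frac ed\,p(d)\leq\frac sr\,p(d)$. Hence
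\[h^0(E)\leq p(e)+a\leq\frac sr\,p(d)+\Big(1-\frac sr\Big)r\leq\max\{p(d),r\}.\qedhere\]
\end{proof}

\subsection{Sheaves with $r$ sections}
The next theorem proves Theorem \ref{main} (2). It also completes (1), where the bound equals $r$ when $r\geq p(d)$.

\begin{theorem}\label{nonempty}
If $\vv$ is the character of a stable sheaf of positive slope, then $B^r(\vv)$ is nonempty and has a component of the expected dimension.
\end{theorem}

\begin{proof}
If $\chi\geq r$ then $B^r(\vv)=M(\vv)$, so assume $\chi<r$. We claim that $\chi\leq3d$. This is clear when $r\leq3d$. Otherwise $\mu<1/3$, so a stable sheaf $E$ of character $\vv$ has $\Hom(E,\OO)=\Ext^2(E,\OO)=0$, and $\chi-3d=\chi(E,\OO)\leq0$ by (\ref{euler}).

By Theorem \ref{exist}, the set $Y\subseteq M^s(\vv)$ of sheaves of the form (\ref{ext}), with $L$ as described there, is nonempty. A stable sheaf $E$ lies in $Y$ exactly when $h^0(E)=r$ and the determinant of $H^0(E)\otimes\OO\to E$ defines a smooth curve. Indeed, the cokernel is then pure by Lemma \ref{basic} and has multiplicity one along that curve, so it is a line bundle on it. Hence $Y$ is open in $B^r(\vv)$.

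The possible sheaves $L$ form an open subset of a relative Picard variety over the space of smooth curves of degree $d$. Let $T$ be an \'etale cover of it that carries a Poincar\'e bundle. Then
\[\dim T=p(d)-1+\tfrac12(d-1)(d-2)=d^2+1=1-\chi(L,L).\]
Moreover $\Hom(L,\OO)=0$ and $\Ext^2(L,\OO)=H^0(L(-3))^*=0$. Lemma \ref{count} gives $\dim Y\leq\expdim B^r(\vv)$. By the lower bound of \S\ref{det}, every component of $B^r(\vv)$ that meets $Y$ has the expected dimension.
\end{proof}

\section{Irreducibility \& reducibility}\label{redsection}
When $d=1$, Lemma \ref{count} accounts for the whole Brill-Noether locus.

\begin{theorem}\label{irred}
Let $\vv$ be the character of a stable sheaf with $d=1$. Every nonempty $B^k(\vv)$ is irreducible of the expected dimension.
\end{theorem}

\begin{proof}
We may assume $k>\max\{\chi,0\}$, since otherwise $B^k(\vv)=M(\vv)$. Let $E\in B^k(\vv)$. By stability, every subsheaf of $E$ of rank less than $r$ has $c_1\leq0$. Choose $j=\min\{k,r\}$ independent sections. If they generated a subsheaf of rank less than $j$, it would be trivial by Lemma \ref{basic}, and so would have fewer than $j$ sections. Thus there is an exact sequence
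\[0\to\OO^j\to E\to Q\to0,\]
and $Q$ has no nonzero subsheaf of finite length.

Suppose $k\geq r$. Then $Q$ is pure of dimension one with $c_1(Q)=1$, so $Q=\OO_\ell(\chi-r-1)$ for a line $\ell$. Since $h^0(E)>\chi$, we have $H^1(Q)=H^1(E)\neq0$. Therefore $H^0(Q)=0$ and $k=r$. In this case let $T$ be the dual plane, which has dimension $2=1-\chi(Q,Q)$.

Suppose $k<r$. A subsheaf of $Q$ of rank less than $r(Q)$ has $c_1\leq0$, as its preimage in $E$ does. So $Q$ is torsion-free and slope-stable, with $0<\mu(Q)\leq1$. In this case let $T=M(\ch Q)$, with its universal family.

In both cases $T$ is irreducible, the hypotheses of Lemma \ref{count} hold, and the resulting set $Y$ is $B^k(\vv)$. The theorem follows from that lemma and the lower bound of \S\ref{det}.
\end{proof}

\subsection{Components of excess dimension}
As $\chi\to-\infty$, the expected codimension of $B^r(\vv)$ grows like $r|\chi|$. Containing a fixed bundle of rank $r-1$ imposes at most about $(r-1)|\chi|$ conditions, even if that bundle has $r$ sections.

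\begin{theorem}\label{red}
Fix $r,d>0$. Suppose there is a slope-semistable bundle $G_0$ with
\[r(G_0)<r,\qquad h^0(G_0)>r(G_0),\qquad\mu(G_0)<d/r.\]
Then for $\chi\ll0$, the locus $B^r(\vv)$ has a component of the expected dimension and a component of larger dimension.
\end{theorem}

This contains Theorem \ref{main} (4). If $r\geq3$ and $\mu>1/2$, take $G_0=T_{\PP^2}(-1)$, which is stable of rank $2$ and slope $1/2$ and has three sections. The only other case allowed in (4) is $r=2$ and $d\geq3$, and there we take $G_0=\OO(1)$.

\begin{proof}
The bundle $G=G_0\oplus\OO^{r-1-r(G_0)}$ has rank $r-1$ and at least $r$ sections. Every nonzero subsheaf of $G\oplus\OO$ has slope less than $d/r$. By Proposition \ref{contain}, for $\chi\ll0$ some member of $M^s(\vv)$ contains $G$. By stability, $\Ext^2(G,E)=\Hom(E,G(-3))^*=0$ for all $E\in M^s(\vv)$.

\'Etale-locally on $M^s(\vv)$, the pairs $(E,f)$ with $f\in\Hom(G,E)$ are cut out by $r(\mathcal{F}^1)$ equations in the total space of the bundle $\mathcal{F}^0$ of (\ref{complex}). So every component of the space of pairs has dimension at least $\dim M(\vv)+\chi(G,\vv)$. The pairs with $f$ injective form a nonempty open subset. It maps to $B^r(\vv)$ with fibers of dimension at most $\hom(G,E)$.

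Fix a surjection $\OO(-m)^n\to G$ with $m\geq0$. Then $\hom(G,E)\leq n\,h^0(E(m))$, which is bounded independently of $\chi$ by Theorem \ref{bound}. By Riemann-Roch, $\chi(G,\vv)-(r-1)\chi$ is independent of $\chi$. So there is a constant $\kappa$, independent of $\chi$, with
\[\dim B^r(\vv)\geq\dim M(\vv)+(r-1)\chi-\kappa=\expdim B^r(\vv)+r^2-\kappa-\chi.\]
For $\chi\ll0$ this exceeds the expected dimension. Theorem \ref{nonempty} supplies the component of the expected dimension.
\end{proof}

\begin{remark}
In \cite[Theorem 5.8]{GLL}, reducibility is obtained under a weaker hypothesis than that of Theorem \ref{main} (4): $\mu\notin\Z$, and some fraction $e/s$ with $0<s\leq r$ lies strictly between $1/3$ and $\mu$. Theorem \ref{red} covers this too. If $s=r$, replace the fraction by $\lfloor(r-1)\mu\rfloor/(r-1)$, which lies in $[(d-1)/r,\mu)$. So we may assume $s<r$. For $s=1$ take $G_0=\OO(e)$. Otherwise $3\leq s+1\leq3e\leq p(e)$. In this range there are $s+1$ distinct monomials of degree $e$, without common zeros, whose syzygy bundle is slope-semistable \cite[Theorem 3.5]{CMM}. Its dual is the required $G_0$.
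\end{remark}

\end{document}
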